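\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\PT}{\mathcal P}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathbb M}
\newcommand{\EE}{\mathbb E}
\newcommand{\unf}{\mathfrak M}
\newcommand{\br}{\mathbf r}
\newcommand{\HO}{\mathrm{HOSVD}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Two-Phase Convergence\\ for Quantile Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen and Xia (2023) analyze Riemannian sub-gradient descent for the absolute loss when a low-rank tensor is observed under heavy-tailed noise and sparse corruptions. Their main theorem states that the method converges linearly in two phases and attains the optimal error rate. We give a short, self-contained proof. Phase one is governed by a quadratic Lyapunov function that couples one slice of the error with the whole error. Phase two needs no sup-norm error bound for its iterates, because the truncation step supplies contraction wherever the loss lacks curvature. The hypotheses on the signal, noise, corruptions and initialization are no stronger than the original ones, and the probability and final error bound are retained. For some tensors of large rank or coherence, we must change one constant in the phase-one schedule. The original derivation of that constant has a gap, which our argument avoids.
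\end{abstract}

\section{Introduction}

Trade flows, multi-layer networks and climate records all come as multi-way arrays, and low-rank approximation is a standard way to summarize them. Such data often contain heavy-tailed noise and gross errors. Least squares is sensitive to both, so it is natural to minimize the absolute loss instead. The resulting problem is neither smooth nor convex.

Recovery of a low-rank matrix from sparse corruptions was established by \citet{candes}, \citet{chandra} and \citet{hsu}. For tensors, \citet{cailixia} combined Riemannian gradient descent with a trimming step. Sub-gradient methods with geometrically decaying steps were analyzed by \citet{goffin} and applied to low-rank recovery by \citet{chari}. \citet{slcx} found that a second phase, with a constant step, gives statistical optimality in low-rank regression. More recently, \citet{cailaili} proved global convergence of sub-gradient methods for factorized $\ell_1$ objectives, a question different from the statistical rates studied here.

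The closest work is \citet{sx}, whose Theorem~2 establishes two-phase convergence for tensor decomposition under both heavy tails and corruptions. We know of no other proof of it. Their argument carries five estimates through phase one and bounds the sup-norm error of every iterate in phase two. It relies on a series expansion of spectral projectors and on several row-wise perturbation lemmas. We reprove this theorem, for the same algorithm, through three simplifications.

\begin{enumerate}
\item In phase one we work in the fixed tangent space at the true tensor. There, the influence of the whole error on one slice is bounded by the $\ell_1$ norm of the error, which is the quantity that a sub-gradient step dissipates. A weighted sum of two squared norms therefore contracts.
\item In phase two we use a scalar dichotomy. A small entry of the error is reduced by the curvature of the expected loss, and a large entry is reduced by truncation.
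\item One expansion of the HOSVD, in a norm with adjustable weights, provides both the Frobenius and the entrywise linearization of the algorithm.
\end{enumerate}

The inequality $\|X\|_1\|X\|_\infty\ge\fro X^2$, the idea of tracking slices, and the bound on sub-gradients through function values are used as in \citet{sx} and \citet{slcx}. The sup-norm bound for the tangent projection of a sparse array is in the spirit of \citet{chandra} and \citet{hsu}. Our noise bound combines the offset method of \citet{liang}, a variant of the contraction argument of \citet{lt}, and a net as in \citet{rauhut}. First-order expansions of the truncated SVD and HOSVD in Frobenius norm are known \citep{vu,ksv,cailixia}. We prove every version that we need. Section~\ref{sec:conv} compares our statement with the original and says where it falls short.

\section{Tensor Decomposition and Robust PCA}

Tensors have size $d_1\times\cdots\times d_m$ with $m\ge2$, and $\omega=(\omega_1,\dots,\omega_m)$ indexes their entries. Put $d^*=\prod_kd_k$, $d_k^-=d^*/d_k$, $r^*=\prod_kr_k$ and $\DoF=r^*+\sum_kd_kr_k$. The mode-$k$ unfolding of $X$ is $\unf_k(X)\in\mathbb R^{d_k\times d_k^-}$, and its $j$th row is the \emph{slice} $X^{k,j}$. The set $\MM_\br$ consists of the tensors with $\operatorname{rank}\unf_k(X)\le r_k$ for all $k$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{2,\infty}$ for the largest Euclidean norm of a row, and $\|\cdot\|_1,\|\cdot\|_\infty$ for entrywise norms. Single bars and round brackets denote \emph{averages}. For tensors or slices with $n$ entries,
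\[
|X|_1=\|X\|_1/n,\qquad |X|_2=\fro X/\sqrt n,\qquad (X,X')=\inp X{X'}/n .
\]
The map $\HO(X)$ multiplies $X$, in each mode $k$, by the projector onto the top $r_k$ left singular vectors of $\unf_k(X)$.

Let $T$ have Tucker rank exactly $\br$, and put $\lambda(T)=\min_k\sigma_{r_k}(\unf_k(T))$. Let $P_k$ and $Q_k$ be the orthogonal projectors onto the column and row spaces of $\unf_k(T)$. They act on a tensor by left and right multiplication of its mode-$k$ unfolding, so $Q_k$ acts on each slice separately. We have $Q_k=Q_k\prod_{i\ne k}P_i$. The orthogonal projector onto the tangent space $\TT_T$ is \citep{koch}
\begin{equation}\label{eq:tan}
\PT_T=\Pi+\sum_kP_k^\perp Q_k,\qquad \Pi=P_1\cdots P_m,\quad P_k^\perp=I-P_k .
\end{equation}
The $m+1$ summands are mutually orthogonal projectors. From \eqref{eq:tan} one reads off $Q_k\PT_T=Q_k$ and $P_k^\perp\PT_T=P_k^\perp Q_k$. The second identity shows that $\TT_T\subset\MM_{2\br}$.

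We observe
\[
Y=T^*+\Xi+S ,
\]
where $T^*$ has Tucker rank $\br$ and $\Xi$ is noise. The tensor $S$ is \emph{$\alpha$-fraction sparse}: its support $\Omega$ contains at most $\alpha d_k^-$ entries of each mode-$k$ slice. It is otherwise arbitrary and may depend on $\Xi$. Unless stated otherwise, $P_k,Q_k,\Pi,\PT,\TT$ and $\lambda$ refer to $T^*$. Put $\kappa=\max_k\|\unf_k(T^*)\|/\lambda$.

\begin{definition}
The tensor $T^*$ is $\mu$-incoherent if $\|P_k\|_{2,\infty}\le\rho_k:=(\mu r_k/d_k)^{1/2}$ for all $k$.
\end{definition}

We assume this throughout, so $\mu\ge1$. Put $K=\mu^mr^*$ and $w_k=(d_k^-)^{1/2}\|Q_k\|_{2,\infty}$. Since $Q_k\preceq\prod_{i\ne k}P_i$, we have $\mu r_kw_k^2\le K$.

\section{Quantile Tensor Decomposition}

\subsection{Projected sub-gradient descent with trimming}

Algorithm~\ref{alg} is Algorithm~2 of \citet{sx}. It switches phase at iteration $l_1$. The map $\mathrm{Trun}$ clips each entry $X_\omega$ to the interval of radius $\tau_1$ around $(T_{l_1})_\omega$. The map $\mathrm{Trim}$ clips each entry of $X$ to the interval of radius $(\tau_2/d^*)^{1/2}\fro X$ around zero.

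\begin{algorithm}[h]
\caption{Riemannian sub-gradient descent with trimming}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $Y$, $T_0\in\MM_\br$, steps $\eta_l$, parameters $l_1,\tau_1,\tau_2$.
\FOR{$l=0,1,2,\dots$}
\STATE Take any $G_l\in\partial\|T_l-Y\|_1$ and put $X_l=T_l-\eta_l\PT_{T_l}G_l$.
\STATE Put $T_{l+1}=\HO(X_l)$ if $l<l_1$, and $T_{l+1}=\HO(\mathrm{Trim}(\mathrm{Trun}(X_l)))$ otherwise.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm convergence and error bound}\label{sec:conv}

The noise condition is Assumption~2 of \citet{sx}.

\begin{assumption}\label{ass}
The entries of $\Xi$ are i.i.d.\ copies of a variable $\xi$ with median zero and $\gamma:=(\EE|\xi|^{2+\eps})^{1/(2+\eps)}<\infty$ for some $\eps>0$. Its density is at most $1/b_1$ everywhere and at least $1/b_0$ on $[-C_0\gamma,C_0\gamma]$, where $C_0=(5m+1)^26^m\kappa^mK^{(m+1)/2}$.
\end{assumption}

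Fix any $\vartheta$ with
\begin{equation}\label{eq:theta}
\max\Big\{9,\ \max_k\mu r_kw_k^3/K\Big\}\le\vartheta\le3^m\sqrt K,
\qquad\text{and put}\quad A=(5m+1)\sqrt{\vartheta K}.
\end{equation}
The value $\vartheta=\max\{3^m,\sqrt K\}$ is always allowed. Below, $c_1$ is a sufficiently large absolute constant and $c$ is a sufficiently small one. For an initialization radius $D_0>0$ we impose
\begin{equation}\label{eq:hyp}
\alpha\le\frac1{400mK},\qquad D_0\le\frac{c\,(b_1/b_0)^2\lambda}{m^4K}.
\end{equation}
The target accuracy and the failure probability are
\[
\sigma=c_1b_0\max\big\{\sqrt{\DoF},\ \alpha\sqrt{(m+1)Kd^*}\big\},\qquad
p=20\sum_kd_k(d_k^-)^{-1-\min\{1,\eps\}}+e^{-\DoF}.
\]

Our Lyapunov functions form the family $\mathcal N$ of Euclidean norms consisting of $|\cdot|_2$ and, for every slice $(k,j)$, the norm
\[
N(X)=\Big((1-\beta_k)|X|_2^2+\beta_k\big|(Q_kX)^{k,j}\big|_2^2\Big)^{1/2},
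\qquad \beta_k=\frac{w_k^2}{16\vartheta K}\le\frac1{144}.
\]
Write $(\cdot,\cdot)_N$ for the inner product of $N$. Since $Q_k\PT=Q_k$, every $N\in\mathcal N$ satisfies
\begin{equation}\label{eq:N}
N(\PT X)\le N(X)\le\|X\|_\infty .
\end{equation}
Finally, let $\varphi(u)=\EE|u-\xi|-\EE|\xi|$.

\begin{lemma}[Two-phase regularity]\label{lem:reg}
Under Assumption~\ref{ass} and \eqref{eq:hyp}, with probability at least $1-p$, the following hold for every tensor $T$ and every $G\in\partial\|T-Y\|_1$, where $E=T-T^*$.
\begin{enumerate}
\item[(1)] Let $\delta>0$ and $X\in\TT$, with $N(X)\le\delta$ for all $N\in\mathcal N$. Then $\|X\|_\infty\le5m\sqrt{\vartheta K}\,\delta$, and
\[
(X,\PT G)_N\ge\frac{5N(X)^2}{6A\delta}-4\gamma-2\|E-X\|_\infty\qquad\text{for all }N\in\mathcal N .
\]
\item[(2)] Suppose that $t:=\max\{\fro E,\sigma\}\le D_0$ and that
\begin{equation}\label{eq:Z}
T=\HO(Z)\quad\text{with}\quad\fro{Z-T^*}\le D_0,\quad\|Z\|_\infty\le2\sqrt{K/d^*}\,\fro{T^*}.
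\end{equation}
Then
\[
\fro{\PT_TG}\le\frac{18t}{b_1},\qquad
\inp E{\PT_TG}\ge\sum_\omega\varphi(E_\omega)-\frac{t^2}{240b_0}.
\]
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm}
Suppose that Assumption~\ref{ass} and \eqref{eq:hyp} hold and that $\|T_0-T^*\|_\infty\le D_0/\sqrt{d^*}$. Put $D_l=(1-\frac1{32A^2})^lD_0$, and let $l_1$ be the first $l\ge0$ with $D_l<12A\sqrt{d^*}\gamma$. Take $\tau_1\in A^2\gamma\cdot[12,24]$ and $\tau_2\in K\cdot[(1-D_0/\lambda)^{-2},2]$. With probability at least $1-p$, Algorithm~\ref{alg} behaves as follows.
\begin{enumerate}
\item[(1)] Let $\eta_l\in\frac{D_l}{A\sqrt{d^*}}\cdot[\frac18,\frac38]$ for $l<l_1$. Then for all $l\le l_1$,
\[
\fro{T_l-T^*}\le D_l,\qquad\|T_l-T^*\|_\infty\le AD_l/\sqrt{d^*}.
\]
\item[(2)] Let $\sigma\le D_0$, and let $\eta_l=\eta\in\frac{b_1^2}{c_1^2(m+1)b_0}\cdot[1,3]$ for $l\ge l_1$. Then for all $l\ge l_1$,
\[
\fro{T_{l+1}-T^*}\le\Big(1-\frac{(b_1/b_0)^2}{32c_1^2(m+1)}\Big)\max\big\{\fro{T_l-T^*},\sigma\big\}.
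\]
\end{enumerate}
Consequently, the squared error is at most $\sigma^2\le c_1^2b_0^2\big(\DoF+(m+1)K\alpha^2d^*\big)$ after
\[
O\Big(1+A^2\log_+\frac{\lambda}{\sqrt{d^*}\gamma}+\frac{mb_0^2}{b_1^2}\log_+\frac{A\sqrt{d^*}\gamma}{\sigma}\Big)
\]
iterations. If $\sigma>D_0$, then $T_0$ already has this accuracy.
\end{theorem}

\paragraph{Comparison with the original statement}
For $\vartheta=3^m$, the number $A^{-2}$ is the constant $c_{m,\mu^*,r^*}$ of \citet{sx}. Theorem~\ref{thm} is then their Theorem~2, with the same contraction factors and thresholds. Their conditions on $\alpha$ and $D_0$ imply \eqref{eq:hyp}. We have followed their appendix on three misprints in the statement: $\tau_1$ carries a factor $\gamma$, the power of $5m+1$ in $\eta_0$ is $-1$, and the phase-two step scales as $b_1^2/b_0$. We have also moved the left endpoint of $\tau_2$ by the factor $(1-D_0/\lambda)^{-2}$. This keeps the trimming level above $\|T^*\|_\infty$, which their proof needs as well.

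\paragraph{The phase-one constant}
The choice $\vartheta=3^m$ is allowed whenever $K\le9^m$. It is also allowed for $m\ge3$ and arbitrary equal ranks, provided the row spaces are incoherent in the sense that $w_k^2\le\mu r_k$. \emph{When $\mu r_kw_k^3>3^mK$ for some $k$, we do not recover the printed constant.} We then replace $3^m$ by a number at most $\sqrt K$. This affects the phase-one schedule and bounds and the value of $\tau_1$. It does not affect the hypotheses, the probability, the phase-two rate or $\sigma$. The iteration count is unchanged in order when $m,\mu,r^*$ are fixed, as they are in the final bounds of \citet{sx}.

We do not know whether the printed constant is valid in that remaining range. Its derivation in \citet{sx} uses the claim that restricting a tangent tensor to one slice gives a tangent tensor, and this claim is false. For example, let $u=(1,1)^\top/\sqrt2$ and $v=(1,-1)^\top/\sqrt2$. The matrix $uv^\top$ is tangent at $uu^\top$, but once its second row is set to zero it has inner product $1/2$ with the normal vector $vv^\top$. Inequality \eqref{eq:key} below replaces this step.

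\begin{thebibliography}{99}\small
\bibitem[Cai et~al.(2023)]{cailixia} J.-F. Cai, J. Li and D. Xia. Generalized low-rank plus sparse tensor estimation by fast Riemannian optimization. \emph{J. Amer. Statist. Assoc.} 118, 2023.
\bibitem[Cai et~al.(2026)]{cailaili} Z. Cai, L. Lai and T. Li. Global convergence of the subgradient method for robust signal recovery. arXiv:2601.10062, 2026.
\bibitem[Cand\`es et~al.(2011)]{candes} E. Cand\`es, X. Li, Y. Ma and J. Wright. Robust principal component analysis? \emph{J. ACM} 58, 2011.
\bibitem[Chandrasekaran et~al.(2011)]{chandra} V. Chandrasekaran, S. Sanghavi, P. Parrilo and A. Willsky. Rank-sparsity incoherence for matrix decomposition. \emph{SIAM J. Optim.} 21, 2011.
\bibitem[Charisopoulos et~al.(2021)]{chari} V. Charisopoulos, Y. Chen, D. Davis, M. D\'iaz, L. Ding and D. Drusvyatskiy. Low-rank matrix recovery with composite optimization: good conditioning and rapid convergence. \emph{Found. Comput. Math.} 21, 2021.
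\bibitem[Goffin(1977)]{goffin} J.-L. Goffin. On convergence rates of subgradient optimization methods. \emph{Math. Program.} 13, 1977.
\bibitem[Hsu et~al.(2011)]{hsu} D. Hsu, S. Kakade and T. Zhang. Robust matrix decomposition with sparse corruptions. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem[Koch and Lubich(2010)]{koch} O. Koch and C. Lubich. Dynamical tensor approximation. \emph{SIAM J. Matrix Anal. Appl.} 31, 2010.
\bibitem[Kressner et~al.(2014)]{ksv} D. Kressner, M. Steinlechner and B. Vandereycken. Low-rank tensor completion by Riemannian optimization. \emph{BIT} 54, 2014.
\bibitem[Ledoux and Talagrand(1991)]{lt} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[Liang et~al.(2015)]{liang} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
\bibitem[Rauhut et~al.(2017)]{rauhut} H. Rauhut, R. Schneider and \v Z. Stojanac. Low rank tensor recovery via iterative hard thresholding. \emph{Linear Algebra Appl.} 523, 2017.
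\bibitem[Shen et~al.(2022)]{slcx} Y. Shen, J. Li, J.-F. Cai and D. Xia. Computationally efficient and statistically optimal robust low-rank matrix and tensor estimation. arXiv:2203.00953, 2022.
\bibitem[Shen and Xia(2023)]{sx} Y. Shen and D. Xia. Quantile and pseudo-Huber tensor decomposition. arXiv:2309.02698, 2023.
\bibitem[Vu et~al.(2021)]{vu} T. Vu, E. Chunikhina and R. Raich. Perturbation expansions and error bounds for the truncated singular value decomposition. \emph{Linear Algebra Appl.} 627, 2021.
\end{thebibliography}

\appendix

\section{Proofs under Heavy-Tailed Noise and Sparse Corruptions}

The letter $C$ denotes absolute constants that do not depend on $c$ or $c_1$. We choose $c_1$ first and $c$ second. Put $b=1200b_0$ and $\eps_0=D_0/\lambda$. The density bounds give $2C_0\gamma\le b_0$ and $\frac12\le\mathbb P(|\xi|\le2\gamma)\le4\gamma/b_1$. With \eqref{eq:theta} and \eqref{eq:hyp}, this yields
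\begin{equation}\label{eq:small}
2^mA^2\le C_0\le4b_0/b_1,\qquad\eps_0\le c\,(b_1/b_0)^2/(m^4K).
\end{equation}
The function $\varphi$ is convex, with $\varphi(0)=\varphi'(0)=0$, and $\varphi''$ is twice the density. Hence
\begin{equation}\label{eq:phi}
0\le\varphi(u)\le u^2/b_1\ \text{ for all }u,\qquad\varphi(u)\ge u^2/b_0\ \text{ for }|u|\le C_0\gamma .
\end{equation}
Put $f(X)=\|X-\Xi\|_1-\|\Xi\|_1$ and $F(X)=\EE f(X)=\sum_\omega\varphi(X_\omega)$. We work on the event of Lemma~\ref{lem:noise}, and everything else in this section is deterministic. By Weyl's inequality, any $T\in\MM_\br$ with $\fro{T-T^*}\le D_0$ has Tucker rank exactly $\br$ and $\lambda(T)\ge\lambda/2$.

\subsection{Proof of Lemma~\ref{lem:reg}}

Off $\Omega$ we have $T-Y=E-\Xi$. We may therefore write $G=G'+J$, where $G'\in\partial f(E)$, the tensor $J$ is supported on $\Omega$, and $\|J\|_\infty\le2$.

\paragraph{Phase One Analysis}
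By Cauchy--Schwarz and duality, every mode-$k$ slice $z$ and every tensor $V$ satisfy
\[
\|Q_kz\|_\infty\le w_k|Q_kz|_2\le w_k^2|z|_1,\qquad
\|\Pi V\|_\infty\le\sqrt K|\Pi V|_2\le K|V|_1 .
\]
Rewrite \eqref{eq:tan} as $\PT=\sum_kQ_k+B$, where $B=\Pi-\sum_kP_kQ_k$ satisfies $B=\Pi B\Pi$ and $\|B\|\le m$. Applying this to $X$ gives
\[
\|Q_kX\|_\infty\le w_k\delta/\sqrt{\beta_k}=4\sqrt{\vartheta K}\,\delta,\qquad
\|X\|_\infty\le4m\sqrt{\vartheta K}\,\delta+m\sqrt K\,\delta\le5m\sqrt{\vartheta K}\,\delta .
\]
Applying it to $J$ gives $\|Q_kJ\|_\infty\le2\alpha K$ and $\|\PT J\|_\infty\le4m\alpha K$. Both are at most $0.01$.

Fix a slice $(k,j)$ and put $x=(Q_kX)^{k,j}$. Since $X$ is tangent, $P_k^\perp X=P_k^\perp Q_kX$, and so $(I-Q_k)X=(I-Q_k)P_kX$. The entries of $P_k$ are at most $\mu r_k/d_k$ in absolute value. Therefore
\begin{equation}\label{eq:key}
|X^{k,j}-x|_1\le(1+w_k)\big|(P_kX)^{k,j}\big|_1\le(1+w_k)\,\mu r_k\,|X|_1 .
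\end{equation}

For every real $u$,
\[
G'_\omega u=|E_\omega-\Xi_\omega|+G'_\omega(u-E_\omega+\Xi_\omega)\ge|u|-2|u-E_\omega|-2|\Xi_\omega| .
\]
Average this over the tensor with $u=X_\omega$, and over the slice with $u=x_\omega$. Add the terms $(X,J)=(X,\PT J)$ and $(x,J^{k,j})=(x,(Q_kJ)^{k,j})$. With $e=4\gamma+2\|E-X\|_\infty$, Lemma~\ref{lem:noise}(a) and \eqref{eq:key} give
\[
(X,G)\ge0.99|X|_1-e,\qquad
(x,G^{k,j})\ge0.99|x|_1-2(1+w_k)\mu r_k|X|_1-e .
\]
By \eqref{eq:theta}, $2\beta_k(1+w_k)\mu r_k\le(1/\vartheta+1)/8\le0.15(1-\beta_k)$. Hence, with $\beta=\beta_k$, or with $\beta=0$ when $N=|\cdot|_2$,
\[
(X,\PT G)_N=(1-\beta)(X,G)+\beta(x,G^{k,j})\ge\tfrac56\big((1-\beta)|X|_1+\beta|x|_1\big)-e .
\]
The entries of $X$ and $x$ are at most $A\delta$ in absolute value. So the bracket is at least $N(X)^2/(A\delta)$, which proves (1).

\paragraph{Phase Two Analysis}
We first bound $\PT_TJ$. Let $\hat M$ be the best rank-$r_k$ approximation of $\unf_k(Z)$, so that $\|\hat M^\dagger\|\le2/\lambda$. The projector onto the mode-$k$ column space of $T$ is
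\[
\hat P_k=\unf_k(Z)\hat M^\dagger=P_k\hat P_k+P_k^\perp\unf_k(Z-T^*)\hat M^\dagger .
\]
Write the norm of its $j$th row as $\rho_ku_k(j)$. The first expression, together with \eqref{eq:Z} and $\fro{T^*}\le\sqrt{r_k}\kappa\lambda$, gives $u_k\le L:=4\kappa\sqrt K$. The second gives $u_k\le1+v_k$, where $v_k\ge0$ and $\sum_jv_k(j)^2\le4\eps_0^2/\rho_k^2\le4\eps_0^2d_k$. Thus
\[
U_\omega:=\prod_{i\ne k}u_i(\omega_i)\le1+L^m\sum_iv_i(\omega_i),\qquad
\sum_{\omega\in\Omega}v_i(\omega_i)^2\le4\eps_0^2\alpha d^* .
\]
Since $L^m\le C_0$, \eqref{eq:small} gives $2mL^m\eps_0\le1$. Minkowski's inequality then yields $\sum_\Omega U_\omega^2\le4\alpha d^*$. By Cauchy--Schwarz in each slice,
\[
\Big\|\prod_{i\ne k}\hat P_i\,J\Big\|_{\rm F}^2
\le\frac K{d_k^-}\sum_j\Big(2\sum_{\omega\in\Omega,\ \omega_k=j}U_\omega\Big)^2\le16\alpha^2Kd^* .
\]
Each of the $m+1$ orthogonal summands of $\PT_TJ$ is a projection of one of these tensors. So, for large $c_1$,
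\begin{equation}\label{eq:J}
\fro{\PT_TJ}\le4\alpha\sqrt{(m+1)Kd^*}\le t/b .
\end{equation}

Now consider $G'$. For large $c_1$, the last term in Lemma~\ref{lem:noise}(b) is at most $t^2/b$. With \eqref{eq:phi}, this gives $|f(X)|\le3\fro X^2/b_1+t^2/b$ on $\MM_{3\br}$. The linear space $\mathbb L=\TT_T+\mathbb RT^*$ lies in $\MM_{3\br}$ and contains $E$. For $V\in\mathbb L$ with $\fro V=t$, convexity gives $\inp{G'}V\le f(E+V)-f(E)\le17t^2/b_1$. By homogeneity,
\begin{equation}\label{eq:G}
|\inp{G'}V|\le17t\fro V/b_1\qquad\text{for all }V\in\mathbb L .
\end{equation}
Together with \eqref{eq:J}, this proves $\fro{\PT_TG}\le18t/b_1$.

Apply Lemma~\ref{lem:hosvd} in Frobenius norm, at $T^*$ with $\Delta=E$ and at $T$ with $\Delta=-E$. Both $\fro{\PT^\perp E}$ and $\fro{\PT_T^\perp E}$ are at most $60m^2\eps_0t\le b_1t/(17b)$. Lemma~\ref{lem:noise}(b) now gives $\inp E{G'}\ge f(E)\ge F(E)-3t^2/b$. By \eqref{eq:G} and \eqref{eq:J},
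\[
\inp E{\PT_TG}=\inp E{G'}-\inp{\PT_T^\perp E}{G'}+\inp E{\PT_TJ}\ge F(E)-5t^2/b .
\]
This proves (2).\qed

\subsection{Proof of Theorem~\ref{thm}}

Put $E_l=T_l-T^*$. Within one step we drop the index $l$.

\subsubsection{Phase One}

Put $\delta_l=D_l/\sqrt{d^*}$. We show by induction that
\begin{equation}\label{eq:ind}
N(E_l)\le\delta_l\ \text{ for all }N\in\mathcal N,\qquad\|E_l\|_\infty\le A\delta_l .
\end{equation}
This contains claim (1), and it holds for $l=0$ by \eqref{eq:N}. Assume it for some $l<l_1$. Then $\gamma\le\delta/(12A)$, and $\eta=\theta\delta/A$ with $\theta\in[\frac18,\frac38]$.

\paragraph{Linearization}
Use Lemma~\ref{lem:hosvd} with $\nu_k=2\rho_k\ge d_k^{-1/2}$. For these weights,
\[
\|V\|_\nu\le\sqrt{d^*}\|V\|_\infty,\qquad\|V\|_\infty\le2^m\sqrt{K/d^*}\,\|V\|_\nu .
\]
Thus $\|E\|_\nu\le AD$ and $\|\eta G\|_\nu\le D/A$. Both are less than $\lambda/(48m)$ by \eqref{eq:small}. The lemma at $T^*$ with $\Delta=E$ shows that the mode-$k$ projector of $T$ has rows of norm at most $\nu_k$. So the lemma applies at $T$ too, and $\|\eta\PT_TG\|_\nu\le D$.

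Write $\approx$ for equality up to $Cm^2A^2D^2/\lambda$ in $\|\cdot\|_\nu$. Applying the lemma twice at $T$ and then at $T^*$ gives
\[
T_{l+1}=\HO(T-\eta\PT_TG)\approx T-\eta\PT_TG\approx\HO(T-\eta G)\approx T^*+\PT(E-\eta G).
\]
The application with $\Delta=E$ also gives $E\approx\PT E$. In sup-norm, these errors are at most $C2^mm^2\sqrt KA^2\eps_0\delta$. So by \eqref{eq:small}, the tangent tensors $X=\PT E$ and $X^+=X-\eta\PT G$ satisfy
\begin{equation}\label{eq:lin}
\|E-X\|_\infty\le\frac\delta{64A^2},\qquad\|E_{l+1}-X^+\|_\infty\le\frac\delta{64A^2}.
\end{equation}

\paragraph{Contraction}
By \eqref{eq:N}, $N(X)\le\delta$ and $N(\PT G)\le1$ for all $N\in\mathcal N$. Lemma~\ref{lem:reg}(1) and \eqref{eq:lin} give
\[
N(X^+)^2\le\Big(1-\frac{5\theta}{3A^2}\Big)N(X)^2+8\eta\gamma+4\eta\|E-X\|_\infty+\eta^2
\le\Big(1-\frac{\theta(1-\theta)}{A^2}+\frac1{64A^2}\Big)\delta^2 .
\]
Since $\theta(1-\theta)\ge\frac7{64}$, we get $N(X^+)\le(1-\frac3{64A^2})\delta$. By \eqref{eq:lin} and \eqref{eq:N}, it follows that $N(E_{l+1})\le\delta_{l+1}$. Lemma~\ref{lem:reg}(1) also gives $\|X^+\|_\infty\le5m\sqrt{\vartheta K}\,\delta_{l+1}$, so $\|E_{l+1}\|_\infty\le A\delta_{l+1}$. This closes the induction.

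\subsubsection{Phase Two}

We show by induction on $l\ge l_1$ that $\fro{E_l}\le D_0$ and that $T_l$ has the form \eqref{eq:Z}. Claim (2) is obtained along the way. For $l=l_1$, take $Z=T_{l_1}$ and use \eqref{eq:ind}, $AD_0\le\lambda$ and $\|T^*\|_\infty\le\sqrt{K/d^*}\fro{T^*}$.

Put $t=\max\{\fro E,\sigma\}$, $V=\PT_TG$, $Z'=\mathrm{Trun}(T-\eta V)$ and $Z^+=\mathrm{Trim}(Z')$.

\paragraph{Truncation}
By \eqref{eq:ind}, $\|E_{l_1}\|_\infty\le12A^2\gamma\le\tau_1$. So each truncation interval contains the corresponding entry of $T^*$. With $y=E_\omega-\eta V_\omega$, it follows that
\[
(Z'-T^*)_\omega^2\le\min\{|y|,2\tau_1\}^2\le y^2-(|y|-2\tau_1)_+^2
\le y^2-\tfrac12(|E_\omega|-2\tau_1)_+^2+\eta^2V_\omega^2 .
\]
Sum over $\omega$ and use Lemma~\ref{lem:reg}(2). For large $c_1$ we have $2\eta^2\fro V^2\le\eta t^2/(600b_0)$, and so
\[
\fro{Z'-T^*}^2\le\fro E^2-\sum_\omega\Big[2\eta\varphi(E_\omega)+\tfrac12(|E_\omega|-2\tau_1)_+^2\Big]+\frac{\eta t^2}{100b_0}.
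\]
For $u=E_\omega$, the bracket is at least $\eta u^2/(12b_0)$. To see this, distinguish two cases.
\begin{itemize}
\item If $|u|\le4\tau_1$, then $|u|\le96A^2\gamma\le24C_0\gamma$. Convexity and \eqref{eq:phi} give $\varphi(u)\ge24\varphi(u/24)\ge u^2/(24b_0)$.
\item If $|u|>4\tau_1$, the second term is at least $u^2/8$, and $\eta\le b_0$.
\end{itemize}
Since $\frac1{12}-\frac1{100}\ge\frac1{14}$, we conclude that $\fro{Z'-T^*}\le(1-\frac\eta{28b_0})t$.

\paragraph{Trimming and retraction}
The norm $\fro{Z'}$ lies between $(1-\eps_0)\fro{T^*}$ and $(1+\eps_0)\fro{T^*}$. By the choice of $\tau_2$, the trimming level therefore lies between $\|T^*\|_\infty$ and $2\sqrt{K/d^*}\fro{T^*}$. So $\fro{Z^+-T^*}\le\fro{Z'-T^*}$, and $T_{l+1}=\HO(Z^+)$ has the form \eqref{eq:Z}. Lemma~\ref{lem:hosvd} in Frobenius norm gives
\[
\fro{E_{l+1}}\le\Big(1-\frac\eta{28b_0}+30m^2\eps_0\Big)t\le\Big(1-\frac\eta{32b_0}\Big)t ,
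\]
where the last step uses \eqref{eq:small} and the lower bound on $\eta$. This proves (2) and closes the induction. The iteration count follows from the two geometric rates, since $D_0\le\lambda$ and $\fro{E_{l_1}}\le12A\sqrt{d^*}\gamma$.\qed

\section{Technical Lemmas}

\subsection{Empirical processes}

\begin{lemma}\label{lem:noise}
Under Assumption~\ref{ass}, both of the following hold with probability at least $1-p$.
\begin{enumerate}
\item[(a)] Every slice satisfies $|\Xi^{k,j}|_1\le2\gamma$.
\item[(b)] For all $X\in\MM_{3\br}$, we have $|f(X)-F(X)|\le\fro{\PT X}^2/b+\fro{\PT^\perp X}^2/b_1+Cb\,\DoF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Rescale so that $\gamma=1$, and put $n=d_k^-$ and $q=2+\min\{1,\eps\}$. Some entry of a given slice exceeds $n$ in absolute value with probability at most $n^{1-q}$. The variable $\zeta=|\xi|\mathbf 1\{|\xi|\le n\}$ has $\EE\zeta\le1$, $\EE\zeta^2\le1$ and $\EE\zeta^4\le n^{4-q}$. By Markov's inequality for the fourth central moment, a sum of $n$ copies of $\zeta$ exceeds $2n$ with probability at most $(16n^{5-q}+3n^2)/n^4\le19n^{1-q}$. Now take a union bound over the slices.

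(b) Fix a sign, and put $\psi_\omega(u)=\pm(|u-\Xi_\omega|-|\Xi_\omega|-\varphi(u))$. These random functions are independent, centered and $2$-Lipschitz, and they vanish at zero. Let $g(X)=\fro{\PT X}^2/b+\fro{\PT^\perp X}^2/b_1$ and $s=1/(32b)$, and let $R$ be a tensor of independent random signs. We claim that, with suprema over $\MM_{3\br}$,
\begin{equation}\label{eq:contr}
\EE\sup_X\exp\Big(s\sum_\omega\psi_\omega(X_\omega)-sg(X)\Big)\le\EE\sup_X\exp\big(2s\inp RX-sg(X)\big).
\end{equation}
Replace $\psi_\omega(X_\omega)$ by $2R_\omega X_\omega$ for one $\omega$ at a time. Condition on all other variables, and let $a(X)>0$ collect the other factors. Define $a_0>0$ and $u_0$ by $\sup_Xa(X)e^{\pm2sX_\omega}=a_0e^{\pm2su_0}$; both suprema are finite. Then $a(X)\le a_0e^{-2s|X_\omega-u_0|}$, and so
\[
\EE\sup_Xa(X)e^{s\psi_\omega(X_\omega)}\le a_0\,\EE e^{s\psi_\omega(u_0)}\le a_0\cosh(2su_0)=\EE\sup_Xa(X)e^{2sR_\omega X_\omega}.
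\]
The middle step holds because $\psi_\omega(u_0)$ is centered and bounded by $2|u_0|$. This proves \eqref{eq:contr}.

Since $\PT^\perp X\in\MM_{5\br}$, we have
\[
2\inp RX-g(X)\le b\fro{\PT R}^2+b_1W^2,\qquad W=\sup\{\inp RV:V\in\MM_{5\br},\ \fro V\le1\}.
\]
As $\dim\TT\le\DoF$, the norm $\fro{\PT R}$ is at most twice the maximum of $\inp RV$ over $5^{\DoF}$ fixed unit tensors. To bound $W$, write $V$ as a core in the unit Frobenius ball, multiplied by $m$ matrices of sizes $d_k\times5r_k$ in the unit operator-norm balls. Take a $\frac1{2m+2}$-net of each of these $m+1$ balls. By multilinearity, $V$ differs from a net tensor by a sum of $m+1$ elements of $\MM_{5\br}$, each of norm at most $\frac1{2m+2}$. So $W$ is at most twice a maximum over $(4m+5)^{5^m\DoF}$ fixed tensors of norm at most one.

Each fixed $V$ with $\fro V\le1$ satisfies $\EE\exp(\inp RV^2/4)\le\sqrt2$. By Cauchy--Schwarz and Jensen's inequality, the right side of \eqref{eq:contr} is at most
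\[
\big(\EE e^{\fro{\PT R}^2/16}\big)^{1/2}\big(\EE e^{W^2/16}\big)^{b_1/(2b)}\le e^{C\,\DoF},
\]
because $(b_1/b)5^m\log(4m+5)\le1$ by \eqref{eq:small}. Markov's inequality, applied for both signs, gives (b) with probability at least $1-e^{-\DoF}$.
\end{proof}

\subsection{Perturbation bound}

Given positive weights $\nu_1,\dots,\nu_m$, let $\mathcal B_k$ consist of the identity matrix and the row vectors $e_j^\top/\nu_k$ for $j\le d_k$. Define
\[
\|X\|_\nu=\max_{B_k\in\mathcal B_k}\fro{X\times_1B_1\cdots\times_mB_m}.
\]
This norm dominates the Frobenius norm. It equals the Frobenius norm when all $\nu_k=1$, and the condition on $P_k$ below is then automatic.

\begin{lemma}\label{lem:hosvd}
Let $T$ have Tucker rank $\br$. In this lemma, $P_k,Q_k,\Pi$ and $\lambda$ refer to $T$. Suppose that $\|P_k\|_{2,\infty}\le\nu_k$ for all $k$, and that $\|\Delta\|_\nu=\epsilon\lambda$ with $\epsilon\le1/(12m)$. Then
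\[
\|\HO(T+\Delta)-T-\PT_T\Delta\|_\nu\le30m^2\epsilon^2\lambda,\qquad
\|\PT_T\Delta\|_\nu\le(2m+1)\|\Delta\|_\nu .
\]
Moreover, the projectors $\hat P_k$ used by $\HO(T+\Delta)$ satisfy $\|\hat P_k-P_k\|_{2,\infty}\le6\epsilon\nu_k$.
\end{lemma}

\begin{proof}
We use two immediate properties of the norm.
\begin{enumerate}
\item[(i)] Multiplication in mode $k$ by a square matrix $H$ increases $\|\cdot\|_\nu$ by a factor of at most $\max_{B\in\mathcal B_k}\|BH\|$. For $H=P_k$ this factor is one.
\item[(ii)] If $X=Q_kX$, then $\|X\|_\nu\le\max_{B\in\mathcal B_k}\fro{B\unf_k(X)}$. Indeed, $X$ is fixed by $P_i$ for every $i\ne k$.
\end{enumerate}

Fix $k$ and $B\in\mathcal B_k$. Write $P=P_k$, $Q=Q_k$, $M=\unf_k(T)$ and $\Delta_k=\unf_k(\Delta)$. Then $\fro{BP^\perp\Delta_k}\le2\epsilon\lambda$. With (i), (ii) and \eqref{eq:tan}, this gives the bound on $\PT_T\Delta$.

Let $\hat M$ be the best rank-$r_k$ approximation of $M+\Delta_k$, with column and row projectors $\hat P$ and $\hat Q$. Then $\|\hat M^\dagger\|\le2/\lambda$, $\hat P=(M+\Delta_k)\hat M^\dagger$ and $\hat Q=\hat M^\dagger(M+\Delta_k)$. Hence $P^\perp\hat P=P^\perp\Delta_k\hat M^\dagger$ and $\hat QQ^\perp=\hat M^\dagger\Delta_kQ^\perp$ have norm at most $2\epsilon$. The same holds for $P\hat P^\perp$ and $\hat Q^\perp Q$, because the projectors have equal ranks. Therefore
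\[
H_k:=\hat P-P=P^\perp\Delta_k\hat M^\dagger-P\hat P^\perp\qquad\text{satisfies}\qquad\|BH_k\|\le6\epsilon .
\]
This is the last claim. Since $\hat M^\dagger M=(\hat Q-\hat M^\dagger\Delta_k)Q$, we also have
\[
H_kM-P^\perp\Delta_kQ=-P^\perp\Delta_k\big(\hat Q^\perp Q+\hat M^\dagger\Delta_kQ\big)-P\hat P^\perp\cdot\hat P^\perp M .
\]
By the Eckart--Young theorem, $\fro{\hat P^\perp M}\le2\epsilon\lambda$. So (ii) gives
\[
\|H_kT-P_k^\perp Q_k\Delta\|_\nu\le12\epsilon^2\lambda,\qquad\|H_kT\|_\nu\le3\epsilon\lambda .
\]

Finally, expand $\HO(T+\Delta)=\prod_k(P_k+H_k)(T+\Delta)$ and use (i). The terms containing $T$ sum to $T+\sum_kH_kT$, up to an error of at most
\[
\sum_{i\ge2}\binom mi(6\epsilon)^{i-1}\cdot3\epsilon\lambda\le18m^2\epsilon^2\lambda .
\]
The terms containing $\Delta$ sum to $\Pi\Delta$, up to an error of at most $((1+6\epsilon)^m-1)\epsilon\lambda\le12m\epsilon^2\lambda$. Comparing with \eqref{eq:tan}, the total error is at most $(18m^2+24m)\epsilon^2\lambda\le30m^2\epsilon^2\lambda$.
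\end{proof}

\end{document}
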